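\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage{tikz}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{step}{Step}
\newenvironment{proof}{\noindent\textbf{Proof.}}{{}\hfill$\Box$\\}
\newcommand{\ext}{\mathrm{ext}}

\title{There are Perfect Matchings in All $\Theta_6$-Graphs\\ of Even Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P$ be a set of $n$ points in general position in the plane. The
\emph{$\Theta_6$-graph} of $P$ joins two points whenever some equilateral
triangle with a horizontal side contains them and no other point of $P$. A
\emph{matching} is a set of edges no two of which share an endpoint.

This paper answers the question: ``How large a matching does every
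$\Theta_6$-graph contain?'' Babu, Biniaz, Maheshwari, and Smid conjectured in
2014 that the answer is $\lfloor n/2\rfloor$, as it is for Delaunay
triangulations. The best bound known to us is $(3n-8)/7$. We prove the
conjecture. We show, more generally, that deleting $s$ vertices from a
$\Theta_6$-graph leaves at most $s+1$ components. We also show that blocking
all edges of a $\Theta_6$-graph takes at least $n-1$ points, improving the
previous bound of $3n/4-2$. Both bounds are tight. The proof is a charging
argument on fans and anchors, tools that were developed for building plane
spanners of low degree.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $P$ be a set of $n$ points in the plane. Divide the plane around each point
into six cones of angle $60^\circ$. In each non-empty cone, join the apex to the
point that is nearest to it, distance being measured along the bisector of the
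cone. The result is the \emph{$\Theta_6$-graph} of $P$, a member of a family of
spanners going back to Clarkson~\cite{Cla87} and Keil~\cite{Kei88}.

The question we study is: \emph{How large a matching does every
$\Theta_6$-graph on $n$ points contain?} In particular: \emph{When $n$ is even,
is there always a perfect matching?} Babu, Biniaz, Maheshwari, and
Smid~\cite{BBMS14} conjectured that there is always a matching that misses at
most one point.

The conjecture has its origin in the theory of Delaunay triangulations. In 1990,
Dillencourt~\cite{Dil90} proved that the classical Delaunay triangulation, which
is defined by empty disks, has a matching of size $\lfloor n/2\rfloor$. He did
so by bounding the number of components left when vertices are deleted.
\'Abrego \emph{et al.}~\cite{AAF09} obtained the same matching bound for empty
squares. Triangles behave differently. Empty equilateral triangles of one fixed
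orientation define Chew's $TD$-Delaunay triangulation~\cite{Che89}, and Babu
\emph{et al.}~\cite{BBMS14} showed that its largest matching can have as few as
$\lceil (n-1)/3\rceil$ edges.

Bonichon \emph{et al.}~\cite{BGHI10} discovered that the $\Theta_6$-graph is the
union of two $TD$-Delaunay triangulations, one for triangles pointing down and
one for triangles pointing up. These are called its \emph{halves}. The
conjecture thus says that the two halves together achieve what neither can
guarantee alone. One difficulty is that their union is in general not plane.

Biedl \emph{et al.}~\cite{BBI19} raised the bound to $(3n-8)/7$ by adding up face
counts from the two halves (see Table~\ref{ta:related}). They also tied the
conjecture to a second question: \emph{How many new points are needed to block
every edge between $n$ given points?} They showed that at least $3n/4-2$ points
are needed, and that a bound of $n-1$ would imply the conjecture. We know of no
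later improvement of either of their bounds.

\begin{table}[t]
\begin{center}
\begin{tabular}{lrr}
{\bf Paper} & {\bf Empty shapes} & {\bf Matching size} \\ \hline
Dillencourt~\cite{Dil90} & disks & $\mathbf{\lfloor n/2\rfloor}$ \\ \hline
\'Abrego \emph{et al.}~\cite{AAF09} & squares & $\mathbf{\lfloor n/2\rfloor}$ \\ \hline
Babu \emph{et al.}~\cite{BBMS14} & triangles $\nabla$ & $\mathbf{\lceil (n-1)/3\rceil}$ \\ \hline
Biedl \emph{et al.}~\cite{BBI19} & triangles $\nabla$ and $\Delta$ & $(3n-8)/7$ \\ \hline
{\bf This paper} & triangles $\nabla$ and $\Delta$ & $\mathbf{\lfloor n/2\rfloor}$ \\ \hline
\end{tabular}
\end{center}
\caption{Guaranteed matching sizes in empty-shape graphs. Entries in bold cannot
be improved. The last two rows concern the $\Theta_6$-graph.}
\label{ta:related}
\end{table}

Our method comes from a different line of work. To construct plane spanners of
maximum degree 4, Bonichon, Kanj, Perkovi\'c, and Xia~\cite{BKPX14} group the
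edges in one cone of a vertex into a \emph{fan}. The far endpoints of a fan form
a staircase, and neighbors on the staircase are joined by \emph{canonical
edges}. They single out an \emph{anchor} edge in the cone, distinguish the edges
that are chosen by both endpoints, and bound the degree by charging anchors and
canonical edges to cones. Fans and canonical paths were used earlier for
$TD$-Delaunay triangulations in~\cite{BGHP10}. We use these tools to prove a
lower bound on the size of a blocking set. The fan is taken from one half of the
$\Theta_6$-graph and the anchor from the \emph{other} half, and the height of an
anchor decides to whom a canonical edge is charged. This gives, for each half,
the desired inequality up to an error term. The error terms of the two halves
turn out to be opposite.

In this paper, we answer both questions: the guaranteed matching size is
$\lfloor n/2\rfloor$, and at least $n-1$ blocking points are needed. In
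Section~\ref{sec:prelim}, we recall how matchings reduce to blocking sets. In
Section~\ref{sec:fans}, we define fans and anchors and derive a counting
identity. Section~\ref{sec:charge} contains the charging scheme and the
inequality for one half. In Section~\ref{sec:both}, we add the inequalities for
the two halves and deduce the main results. As a by-product, we find that every
$\Theta_6$-graph has a spanning tree of maximum degree at most 3.

\section{Preliminaries}
\label{sec:prelim}

The cones of a point are the six open regions cut out by the lines through it
with directions $0^\circ$, $60^\circ$, and $120^\circ$. As in~\cite{BBMS14,BBI19},
point sets are finite and in \emph{general position}: no two points lie on a
line with one of these directions. We write $G(P)$ for the $\Theta_6$-graph of
$P$, and $c(H)$ for the number of components of a graph $H$.

We use coordinates adapted to the cones. For a point $p$, let $x(p)$, $y(p)$,
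and $h(p)$ be the inner products of $p$ with the unit vectors in directions
$30^\circ$, $150^\circ$, and $90^\circ$, respectively. Then
\[ h(p)=x(p)+y(p). \]
We call $h(p)$ the \emph{height} of $p$, and the words \emph{higher} and
\emph{lower} always refer to it. General position means that no two points agree
in $x$, in $y$, or in $h$. Two points $p$ and $q$ determine the open equilateral
triangles
\begin{align*}
\nabla(p,q)&=\{z : x(z)>\min(x(p),x(q)),\ y(z)>\min(y(p),y(q)),\ h(z)<\max(h(p),h(q))\},\\
\Delta(p,q)&=\{z : x(z)<\max(x(p),x(q)),\ y(z)<\max(y(p),y(q)),\ h(z)>\min(h(p),h(q))\}.
\end{align*}
Their closures are the smallest downward-pointing and upward-pointing
equilateral triangles that contain $p$ and $q$.

\begin{observation}
\label{ob:triangles}
Let $p$ and $q$ be distinct points of $P$.
\begin{enumerate}[(a)]
\item $(p,q)$ is an edge of $G(P)$ if and only if $\nabla(p,q)$ or $\Delta(p,q)$
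contains no point of $P$.
\item If $T$ is $\nabla(p,q)$ or $\Delta(p,q)$, then $G(P)$ has a path from $p$
to $q$ whose interior vertices lie in $T$.
\end{enumerate}
\end{observation}

\begin{proof}
Consider the part of the cone of $p$ containing $q$ that is nearer to $p$ than
$q$ is, along the bisector. It is one of the two triangles. The corresponding
part of the cone of $q$ containing $p$ is the other triangle. This gives part
\emph{(a)}.

For part \emph{(b)}, let $T=\nabla(p,q)$, the other case being symmetric. We use
induction on $|P\cap T|$. If $P\cap T$ is empty, we apply part \emph{(a)}.
Otherwise let $z\in P\cap T$. The triangles $\nabla(p,z)$ and $\nabla(z,q)$ are
contained in $T$ and do not contain $z$. By induction we get a path from $p$ to
$z$ and a path from $z$ to $q$, and their union contains the required path.
\end{proof}

\begin{definition}\rm
Let $A$ and $B$ be disjoint point sets whose union is non-empty and in general
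position. We say that $B$ \emph{$\nabla$-blocks} $A$ if $\nabla(a,a')$ contains a
point of $B$ for all distinct $a,a'\in A$. We say that $B$ \emph{blocks} $A$ if,
in addition, every $\Delta(a,a')$ contains a point of $B$.
\end{definition}

The following reduction is due to Biedl \emph{et al.}~\cite{BBI19}. We include
its short proof.

\begin{lemma}
\label{le:reduction}
Let $S\subseteq P$, and let $A$ consist of one point from each component of
$G(P)-S$. Then $S$ blocks $A$.
\end{lemma}

\begin{proof}
Let $a,a'\in A$ be distinct, and let $T$ be $\nabla(a,a')$ or $\Delta(a,a')$.
The path given by Observation~\ref{ob:triangles}\emph{-(b)} joins two different
components of $G(P)-S$. Hence one of its interior vertices is in $S$, and this
vertex lies in $T$.
\end{proof}

Our goal is to show that $|A|\le |B|+1$ whenever $B$ blocks $A$.

\section{Fans and anchors}
\label{sec:fans}

In this section and the next, we fix sets $A$ and $B$ and assume only that $B$
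$\nabla$-blocks $A$. Let $Q=A\cup B$.

A point $q$ \emph{dominates} a point $p$ if $x(q)>x(p)$ and $y(q)>y(p)$. This
means that $q$ lies in the cone directly above $p$, and it implies that $q$ is
higher than $p$.

\begin{definition}\rm
\label{de:anchor}
Let $p\in Q$. We denote by $u(p)$ the lowest point of $Q$ that dominates $p$, and
by $d(p)$ the highest point of $Q$ that is dominated by $p$, when these points
exist. We call $d(p)$ the \emph{anchor} of $p$. We set $\delta(p)=h(d(p))$, or
$\delta(p)=-\infty$ if $p$ has no anchor. An ordered pair $(p,q)$ is
\emph{bi-directional} if $q=u(p)$ and $p=d(q)$.
\end{definition}

Thus $u(p)$ and $d(p)$ are the neighbors that $p$ chooses in $G(Q)$ in its top and
bottom cones. Note that $\delta(p)<h(p)$. We let
\begin{align*}
m_{AB}&=\text{the number of bi-directional pairs $(p,q)$ with $p\in A$ and $q\in B$},\\
m_{BA}&=\text{the number of bi-directional pairs $(p,q)$ with $p\in B$ and $q\in A$}.
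\end{align*}

We insert the points of $Q$ one at a time, from lowest to highest. At any moment,
the \emph{staircase} is the list of the inserted points that are not dominated by
an inserted point. It is sorted by increasing $x$, and hence by decreasing $y$.
We put a sentinel $\lambda$ with $(x,y)=(-\infty,+\infty)$ at the front of the
list and a sentinel $\rho$ with $(x,y)=(+\infty,-\infty)$ at its end. The
sentinels belong to neither $A$ nor $B$. Every inserted point is either on the
staircase or dominated by a point on it.

Consider the staircase just before a point $p$ is inserted. No member dominates
$p$, because $p$ is higher than all points inserted so far. So the staircase
splits into three parts:
\begin{itemize}
\item a prefix, consisting of the members whose $y$-coordinate exceeds $y(p)$;
\item the members $c_1,\dots,c_k$, with $k\ge 0$, that are dominated by $p$;
\item a suffix, consisting of the members whose $x$-coordinate exceeds $x(p)$.
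\end{itemize}
Let $\ell(p)$ be the last member of the prefix and $r(p)$ the first member of the
suffix. Inserting $p$ replaces $c_1,\dots,c_k$ by $p$ (see
Figure~\ref{fi:fan}).

\begin{definition}\rm
The \emph{fan} of $p$ is the sequence $\ell(p),c_1,\dots,c_k,r(p)$. Its
\emph{inner members} are $c_1,\dots,c_k$, and we write $k(p)=k$. A \emph{link} is
a pair of members that are consecutive on the staircase at some moment. We say
that $p$ \emph{destroys} the $k(p)+1$ links between consecutive members of its
fan, and that it \emph{creates} the links $(\ell(p),p)$ and $(p,r(p))$.
\end{definition}

Links play the role of the canonical edges of~\cite{BKPX14}. Every link other
than the initial link $(\lambda,\rho)$ is created exactly once. A link between
two points of $Q$ is created by the higher one. Every link is destroyed at most
once. A point $c\in Q$ is an inner member of the fan of $p$ if and only if
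$p=u(c)$, because $c$ stays on the staircase until the first point dominating it
is inserted.

\begin{figure}[t]
\begin{center}
\begin{tikzpicture}[scale=1.05,pt/.style={fill,circle,inner sep=1.5pt}]
\draw[->] (-0.3,-0.2) -- (5,-0.2) node[right] {$x$};
\draw[->] (-0.3,-0.2) -- (-0.3,3.9) node[above] {$y$};
\node[pt,label=above:{$\ell(p)$}] (l) at (0.6,3.4) {};
\node[pt,label=below left:{$c_1$}] (c1) at (1.2,2.2) {};
\node[pt,label=below left:{$c_2$}] (c2) at (2.2,1.6) {};
\node[pt,label=below left:{$c_3$}] (c3) at (2.7,0.8) {};
\node[pt,label=right:{$r(p)$}] (r) at (4.2,0.4) {};
\node[pt,label=above right:{$p$}] (p) at (3.5,2.8) {};
\draw[dotted] (-0.3,2.8) -- (p) -- (3.5,-0.2);
\draw[thick,dashed] (l) -- (c1) -- (c2) -- (c3) -- (r);
\draw[thick] (l) -- (p) -- (r);
\draw[->,very thick,red] (p) -- (c2);
\end{tikzpicture}
\end{center}
\caption{The fan of $p$, drawn in the coordinates $x$ and $y$. The point $p$
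destroys the dashed links and creates the two solid ones. The arrow leads to its
anchor. In general the anchor need not be a member of the fan, since it may have
left the staircase earlier.}
\label{fi:fan}
\end{figure}

\begin{observation}
\label{ob:fans}
The following hold:
\begin{enumerate}[(a)]
\item No link has both endpoints in $A$.
\item If $a\in A$, then no member of the fan of $a$ is in $A$.
\end{enumerate}
\end{observation}

\begin{proof}
Let $(v,w)$ be a link between points of $Q$, with $x(v)<x(w)$. Suppose that some
$z\in Q$ lies in $\nabla(v,w)$. Then $x(z)>x(v)$, $y(z)>y(w)$, and $z$ was
inserted before the link was created. So, while the link exists, the staircase
has a member $z'$ that equals or dominates $z$. As $x(z')>x(v)$ and $y(z')>y(w)$,
this member comes strictly between $v$ and $w$, which is impossible. Hence
$\nabla(v,w)$ contains no point of $Q$. Since $B$ $\nabla$-blocks $A$, part
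\emph{(a)} follows.

The members $\ell(a)$ and $r(a)$ form links with $a$, so they are not in $A$. If
$c$ is an inner member, then $a=u(c)$. The triangle $\nabla(c,a)$ consists of the
points that dominate $c$ and are lower than $a$, so it contains no point of $Q$.
Therefore $c\notin A$, which proves part \emph{(b)}.
\end{proof}

We will count two kinds of links.

\begin{definition}\rm
A link is \emph{free} if neither endpoint is in $A$. A link is \emph{spoiled} if
it is created by a point of $B$ and its other endpoint is in $A$.
\end{definition}

Let $E$ be the number of spoiled links. Let $F$ be the number of free links that
are destroyed by points of $B$, and let $Z$ be the number of free links that are
never destroyed.

\begin{lemma}
\label{le:identity}
$\displaystyle 2|B|+1=|A|+\sum_{a\in A}k(a)+E+F+Z$.
\end{lemma}

\begin{proof}
We count the free links in two ways. The initial link is free. A point of $A$
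creates no free link, and a point of $B$ creates two links, each of them either
free or spoiled. So there are $1+2|B|-E$ free links.

By Observation~\ref{ob:fans}\emph{-(b)}, all $k(a)+1$ links destroyed by a point
$a\in A$ are free. Every other free link is counted in exactly one of $F$ and
$Z$. So the number of free links is also $\sum_{a\in A}(k(a)+1)+F+Z$.
\end{proof}

\section{A charging scheme for one half of the graph}
\label{sec:charge}

Lemma~\ref{le:identity} immediately gives $|A|\le 2|B|+1$. To remove the factor
2, we would like to find, for each point of $B$, a link of its own among those
counted by $E$ and $F$. The free links are easy to assign.

\begin{step}
\label{st:free}
Charge every free link that is destroyed by a point of $B$ to that point.
\end{step}

A spoiled link has two natural recipients: the point that creates it and the
point that destroys it. We let the anchor of the creator decide between them.

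\begin{definition}\rm
Consider a spoiled link with endpoints $b\in B$ and $a\in A$. It is \emph{high}
if $h(a)>\delta(b)$, and \emph{low} if $h(a)\le\delta(b)$.
\end{definition}

\begin{step}
\label{st:spoiled}
Charge every high link to the point that creates it. Charge every low link to the
point that destroys it, if there is one.
\end{step}

By Observation~\ref{ob:fans}\emph{-(b)}, a spoiled link can only be destroyed by
a point of $B$. So all charges go to points of $B$. No link is charged twice, and
hence the total charge is at most $E+F$. The next lemma describes the points that
receive nothing.

\begin{lemma}
\label{le:uncharged}
Suppose that no link is charged to the point $b\in B$. Then:
\begin{enumerate}[(a)]
\item $b$ has an anchor, and the pair $(d(b),b)$ is bi-directional.
\item If $d(b)\in B$, then at least two links are charged to $d(b)$.
\end{enumerate}
\end{lemma}

\begin{proof}
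The hypothesis has three consequences for the fan of $b$:
\begin{enumerate}[(i)]
\item Of any two consecutive members, one is in $A$.
\item No two consecutive members form a low link.
\item Every member that is in $A$ has height at most $\delta(b)$.
\end{enumerate}
Statements (i) and (ii) hold because $b$ destroys the links of its fan, so a free
or low link among them would be charged to $b$. Statement (iii) holds for inner
members because $b$ dominates them. It holds for $\ell(b)$ and $r(b)$ because
otherwise $b$ would create a high link.

By (i), the fan has a member in $A$. By (iii), $\delta(b)\ne-\infty$. So the
anchor $d=d(b)$ exists. Since $b$ dominates $d$, the point $q=u(d)$ exists as
well.

Suppose that $q\ne b$. Then $q$ is lower than $b$. It is also higher than $d$, so
by the definition of the anchor it is not dominated by $b$. Hence $y(q)>y(b)$ or
$x(q)>x(b)$. The two cases are exchanged by swapping $x$ and $y$, so we assume
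that $y(q)>y(b)$. Let $\ell=\ell(b)$. Just before $b$ is inserted, some member
$q'$ of the staircase equals or dominates $q$. Since $y(q')>y(b)$, this member is
in the prefix that ends with $\ell$. Therefore
\[ x(\ell)\ge x(q')\ge x(q)>x(d)
\qquad\text{and}\qquad y(\ell)>y(b)>y(d). \]
So $\ell$ is a point of $Q$ that dominates $d$, and consequently
\[ h(\ell)>\delta(\ell)\ge h(d)=\delta(b). \]
By (iii), $\ell$ is not in $A$, so it is in $B$. Let $c$ be the member that
follows $\ell$ in the fan of $b$. By (i) we have $c\in A$, and by (iii) we have
\[ h(c)\le\delta(b)\le\delta(\ell)<h(\ell). \]
Thus the link $(\ell,c)$ was created by $\ell$, it is spoiled, and it is low.
This contradicts (ii). Hence $u(d)=b$, which proves part \emph{(a)}.

Now suppose that $d\in B$. Since $u(d)=b$, the point $d$ is an inner member of
the fan of $b$. Let $c^-$ and $c^+$ be its predecessor and successor in this fan.
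By (i) both are in $A$. By (iii) their heights are at most $\delta(b)=h(d)$, so
both are lower than $d$. Hence the links $(c^-,d)$ and $(d,c^+)$ were created by
$d$, and both are spoiled. By (ii) neither is low. So both are high, and
Step~\ref{st:spoiled} charges them to $d$. This proves part \emph{(b)}.
\end{proof}

\begin{lemma}
\label{le:total}
$E+F\ge |B|-m_{AB}$.
\end{lemma}

\begin{proof}
Let $N$ be the number of points of $B$ that receive no charge. By
Lemma~\ref{le:uncharged}\emph{-(a)}, each of them forms a bi-directional pair
with its anchor. So at most $m_{AB}$ of them have their anchor in $A$. Their
anchors are distinct, since such a point $b$ satisfies $b=u(d(b))$. By
Lemma~\ref{le:uncharged}\emph{-(b)}, at least $N-m_{AB}$ points of $B$ therefore
receive two or more links. As $|B|-N$ points receive at least one link, the total
charge is at least $(|B|-N)+(N-m_{AB})$. The total charge is at most $E+F$.
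\end{proof}

We can now state the inequality for one half. A point of a set is \emph{extreme}
in a direction if it maximizes, over that set, the inner product with that
direction. Let $e^+\in\{0,1,2\}$ be the number of directions among $30^\circ$ and
$150^\circ$ in which the extreme point of $Q$ belongs to $B$.

\begin{theorem}
\label{th:half}
If $B$ $\nabla$-blocks $A$, then
\[ |A|\le |B|+1+m_{AB}-m_{BA}-e^+. \]
\end{theorem}

\begin{proof}
If $(b,a)$ is a bi-directional pair with $b\in B$ and $a\in A$, then $a=u(b)$, so
$b$ is an inner member of the fan of $a$. Hence $\sum_{a\in A}k(a)\ge m_{BA}$.

The first link of the final staircase joins $\lambda$ to the point of $Q$ with
the largest $y$-coordinate. The last link joins the point with the largest
$x$-coordinate to $\rho$. These are two different links, and each is free if its
endpoint in $Q$ belongs to $B$. Hence $Z\ge e^+$.

Substituting these two bounds and Lemma~\ref{le:total} into
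Lemma~\ref{le:identity} gives
\[ 2|B|+1\ge |A|+m_{BA}+(|B|-m_{AB})+e^+, \]
as claimed.
\end{proof}

The term $m_{AB}$ cannot be dropped. In the coordinates $(x,y)$, let
$B=\{(1,1)\}$ and $A=\{(0,0),(0.5,2),(2,0.6)\}$. Then $B$ $\nabla$-blocks $A$,
$m_{AB}=1$, and $m_{BA}=e^+=0$, so Theorem~\ref{th:half} holds with equality.

\section{Combining the two halves}
\label{sec:both}

Whether two points form a bi-directional pair does not depend on which way is
called up. Turning the plane upside down therefore exchanges $m_{AB}$ and
$m_{BA}$, and this is what makes the error terms cancel.

The cone bisectors have the six directions
$30^\circ,90^\circ,\dots,330^\circ$. For $B\subseteq Q$, let $\ext_Q(B)$ be the
number of these directions in which the extreme point of $Q$ belongs to $B$.

\begin{theorem}
\label{th:block}
If $B$ blocks $A$, then
\[ |A|\le |B|+1-\tfrac13\,\ext_{A\cup B}(B). \]
In particular, $|A|\le|B|+1$.
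\end{theorem}

\begin{proof}
Let $Q=A\cup B$. Since $B$ $\nabla$-blocks $A$, Theorem~\ref{th:half} gives
\begin{equation}
\label{eq:up}
|A|\le |B|+1+m_{AB}-m_{BA}-e^+.
\end{equation}

The map $p\mapsto -p$ negates $x$, $y$, and $h$, and it sends $\Delta(p,q)$ to
$\nabla(-p,-q)$. So $-B$ $\nabla$-blocks $-A$. The map also reverses dominance
and the order of heights, and hence it exchanges the functions $u$ and $d$ of
Definition~\ref{de:anchor}. Thus $(p,q)$ is bi-directional in $Q$ if and only if
$(-q,-p)$ is bi-directional in $-Q$. Applying Theorem~\ref{th:half} to $-A$ and
$-B$, we obtain
\begin{equation}
\label{eq:down}
|A|\le |B|+1+m_{BA}-m_{AB}-e^-.
\end{equation}
Here $m_{AB}$ and $m_{BA}$ are the same numbers as in~(\ref{eq:up}), and $e^-$ is
the number of directions among $210^\circ$ and $330^\circ$ in which the extreme
point of $Q$ belongs to $B$. The sum of~(\ref{eq:up}) and~(\ref{eq:down}) is
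\begin{equation}
\label{eq:sum}
2|A|\le 2|B|+2-(e^++e^-),
\end{equation}
which already shows that $|A|\le|B|+1$.

Rotations by $120^\circ$ and $240^\circ$ preserve both families of triangles, so
(\ref{eq:sum}) also applies to the rotated sets. Each of the three resulting
inequalities counts four of the six bisector directions, and each direction is
counted twice in all. Adding them gives $6|A|\le 6|B|+6-2\,\ext_Q(B)$.
\end{proof}

This settles the question on blocking sets.

\begin{corollary}
\label{co:block}
Let $A$ be a set of $n\ge1$ points in general position. Any set that meets
$\nabla(a,a')$ and $\Delta(a,a')$ for all distinct $a,a'\in A$ has at least $n-1$
points. For every $n$, there is a set $A$ for which $n-1$ points suffice.
\end{corollary}

\begin{proof}
Let $B$ be a finite set that meets all these triangles. The triangles are open,
so after a small perturbation $B$ still meets them, is disjoint from $A$, and is
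in general position together with $A$. Then Theorem~\ref{th:block} applies.

For the second statement, place $A$ on a vertical line and let $B$ consist of the
midpoints of consecutive points. Both triangles of a pair $a,a'$ contain the open
segment between $a$ and $a'$, and so they contain a point of $B$.
\end{proof}

The same bound holds if we only require the triangles that contain no point of
$A$ to be met, that is, the triangles that define the edges of $G(A)$. Indeed, by
the induction in the proof of Observation~\ref{ob:triangles}\emph{-(b)}, every
other triangle contains one of these.

We turn to matchings. We use the Tutte--Berge formula~\cite{Tut47,Ber58}. It
states that the number of vertices missed by a maximum matching of a graph $H$ is
the maximum of $\mathrm{odd}(H-S)-|S|$ over all vertex sets $S$, where
$\mathrm{odd}$ counts the components with an odd number of vertices.

\begin{theorem}
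\label{th:final}
Let $P$ be a set of $n\ge1$ points in general position, and let $G$ be its
$\Theta_6$-graph.
\begin{enumerate}[(a)]
\item For every $S\subseteq P$, we have
$c(G-S)\le |S|+1-\tfrac13\,\ext_P(S)$.
\item $G$ has a matching of size $\lfloor n/2\rfloor$. In particular, $G$ has a
perfect matching if $n$ is even.
\item If $n$ is odd and $v\in P$ is extreme in one of the six bisector
directions, then $G-v$ has a perfect matching.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $A$ consist of one point from each component of $G-S$. By
Lemma~\ref{le:reduction}, $S$ blocks $A$. A point of $S$ that is extreme in $P$
is extreme in $A\cup S$ in the same direction, so
$\ext_{A\cup S}(S)\ge\ext_P(S)$. Part \emph{(a)} now follows from
Theorem~\ref{th:block}.

By part \emph{(a)}, $\mathrm{odd}(G-S)-|S|\le1$ for every $S$. So a maximum
matching of $G$ misses at most one vertex, which proves part \emph{(b)}.

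For part \emph{(c)}, let $S'\subseteq P\setminus\{v\}$ and $S=S'\cup\{v\}$. Then
$\ext_P(S)\ge1$. Since $c(G-S)$ is an integer, part \emph{(a)} gives
$c(G-S)\le|S|=|S'|+1$. So a maximum matching of $G-v$ misses at most one vertex.
As $G-v$ has an even number of vertices, it misses none.
\end{proof}

The bound $|S|+1$ cannot be lowered. The $\Theta_6$-graph of $2s+1$ points on a
vertical line is a path, and deleting $s$ alternate vertices from it leaves $s+1$
components.

Part \emph{(a)} has a further consequence. Win~\cite{Win89} proved that, for
$k\ge2$, a connected graph $H$ has a spanning tree of maximum degree at most $k$
provided that $c(H-S)\le(k-2)|S|+2$ for every vertex set $S$. A $\Theta_6$-graph
is connected by Observation~\ref{ob:triangles}\emph{-(b)}, and taking $k=3$ we
obtain:

\begin{corollary}
The $\Theta_6$-graph of a point set in general position has a spanning tree of
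maximum degree at most $3$.
\end{corollary}

\section{Conclusion}

We asked how large a matching every $\Theta_6$-graph contains, and the answer is
$\lfloor n/2\rfloor$, as Babu \emph{et al.} conjectured. In geometric terms, an
even number of points in general position can always be split into pairs so that
each pair lies in an equilateral triangle with a horizontal side that contains no
third point. The triangles may overlap. All our results are invariant under
affine maps, so they hold for the homothets of any fixed triangle together with
those of its reflection in a point.

The proof establishes existence, and the matching can then be found by a general
algorithm. A $\Theta_6$-graph has at most $6n$ edges, so once it has been built,
the algorithm of Micali and Vazirani~\cite{MV80} finds the matching in
$O(n^{3/2})$ time. We do not know whether the fans can be used to construct it
directly in $O(n\log n)$ time.

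The inequality $c(G-S)\le|S|+1$ is the standard necessary condition for a graph
to have a Hamiltonian path, and we have shown that a spanning tree of maximum
degree 3 always exists. Our argument does not decide whether every
$\Theta_6$-graph has a Hamiltonian path.

\end{document}
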